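\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Slow Solutions of Difference Equations of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the integrability test of Ablowitz--Halburd--Herbst for difference equations of any order with meromorphic coefficients. One admissible, nondegenerate solution of subexponential growth forces an explicit inequality between the degrees of the iterates. Consequently no cohomologically hyperbolic equation has such a solution. When the largest dynamical degree occurs exactly twice, the equation determines the relative growth of all rational functions of the solution. For birational systems of order three, one such solution does not force zero entropy, but two with different relative growth do. The proofs work over any field with an invariant height, and so also apply to Halburd's Diophantine test.
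\end{abstract}

\maketitle

\section{Introduction}

Ablowitz, Halburd and Herbst \cite{AHH} proposed that the existence of sufficiently many meromorphic solutions of finite order should play the role of the Painlev\'e property for difference equations. Halburd and Korhonen \cite{HK} showed that for one family of second order equations a single solution is enough.

\begin{theorem}[Halburd--Korhonen]\label{HKthm}
Let $w$ be a meromorphic solution of finite order of $w(z+1)+w(z-1)=R(z,w(z))$, where $R$ is rational in $w$ with coefficients small with respect to $w$. Then either $w$ satisfies a difference Riccati equation with small coefficients, or a linear change of $w$ takes the equation into an explicit list of difference Painlev\'e, linear and linearizable equations.
\end{theorem}

The first order case goes back to Yanagihara \cite{Yan}, and further second order families were treated by Ronkainen \cite{Ron}. In higher order, the results known to us concern equations of special shapes and bound the degree of the equation itself. For instance, Heittokangas--Korhonen--Laine--Rieppo--Tohge \cite{HKLRT} obtain $\deg_w R\le n$ for $\sum_{j=1}^n w(z+c_j)=R(z,w(z))$. Our results constrain all iterates of an arbitrary equation.

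Let $\M$ be the field of meromorphic functions on $\CC$, and put $\sigma a(z)=a(z+1)$. Fix a field $\CC\subseteq k\subseteq\M$ with $\sigma(k)=k$, and consider a system of order $d\geq 1$,
\begin{equation}\label{system}
\sigma x=\Phi(x),\qquad x\in\M^d,
\end{equation}
where $\Phi$ is a dominant rational self-map of $\PP^d$ over $k$, written in affine coordinates. Let $T(r,x)$ be the characteristic function of the curve $(1:x)$. We say that $F(r)\to c$ \emph{in density} if, for every $\eps>0$, the set of $r$ with $|F(r)-c|>\eps$ has linear density zero. A solution $x$ is called
\begin{itemize}
\item \emph{nondegenerate} if its coordinates are algebraically independent over $k$;
\item \emph{admissible} if every $a\in k$ is \emph{small}, that is, $T(r,a)/T(r,x)\to0$ in density;
\item \emph{slow} if $\log T(r,x)=o(r)$.
\end{itemize}
Solutions of finite order, or of hyper-order less than one, are slow. A set of finite logarithmic measure has density zero, so coefficients that are small in the usual sense are small in ours.

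Put $\Phi_n=(\sigma^{n-1}\Phi)\circ\dots\circ(\sigma\Phi)\circ\Phi$, where $\sigma$ acts on coefficients. For $0\le i\le d$, let $\deg_i(n)$ be the degree of the strict preimage under $\Phi_n$ of a general linear subspace of codimension $i$. The \emph{dynamical degrees} are $\lambda_i=\lim_n\deg_i(n)^{1/n}$, and $\log\lambda_1$ is the algebraic entropy of Bellon--Viallet \cite{BV}. The system is \emph{cohomologically hyperbolic} if one $\lambda_i$ is strictly larger than all the others.

\begin{theorem}\label{main1}
Suppose that \eqref{system} has a slow, admissible, nondegenerate solution. Then for every $m\ge1$,
\begin{equation}\label{ineq}
\sum_{i=0}^{d}\binom di\deg_i(2m)\le 2d\sum_{i=0}^{d-1}\binom{d-1}{i}\deg_i(m)\deg_{i+1}(m).
\end{equation}
The maximum of $\lambda_0,\dots,\lambda_d$ is attained at two consecutive indices. In particular, the system is not cohomologically hyperbolic.
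\end{theorem}

If $d=1$ and $\Phi$ has degree $e$, then \eqref{ineq} with $m=1$ reads $1+e^2\le2e$, which is Yanagihara's conclusion $e=1$. If $d=2$ and $\Phi$ is birational, it reads $\deg_1(2m)\le4\deg_1(m)-1$, so the entropy vanishes. In any order, a cohomologically hyperbolic system violates \eqref{ineq} for some $m$, so it is excluded after computing finitely many iterates. Theorem \ref{algebraic} gives a version for multivalued equations that needs no nondegeneracy hypothesis.

Our second result concerns the first case that Theorem \ref{main1} allows.

\begin{theorem}\label{main2}
Suppose that the maximum of $\lambda_0,\dots,\lambda_d$ is attained at exactly two indices. For every rational function $\varphi$ in $d$ variables over $k$ there is a number $c(\varphi)$, depending only on $\Phi$ and $\varphi$, such that every slow, admissible, nondegenerate solution $x$ satisfies
\[
\frac{T(r,\varphi(x))}{T(r,x)}\longrightarrow c(\varphi)\quad\text{in density.}
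\]
\end{theorem}

\begin{corollary}\label{three}
Let $d=3$ and let $\Phi$ be birational. Let $x,y$ be slow, admissible, nondegenerate solutions, possibly equal. Then $\lambda_1=\lambda_2$. If for some $\varphi$ the ratios $T(r,\varphi(x))/T(r,x)$ and $T(r,\varphi(y))/T(r,y)$ do not converge in density to a common limit, then the algebraic entropy is zero.
\end{corollary}

Halburd \cite{Hal} proposed a parallel test, with logarithmic Weil heights $h_W$ in place of characteristic functions. Our argument covers it as well.

\begin{theorem}\label{main3}
Let $\Phi$ be a dominant rational self-map of $\PP^d$ over $\Qbar(t)$, and let $a_n\in\Qbar^d$ satisfy $a_{n+1}=\Phi(n,a_n)$ for all large $n$. Put $H(N)=\sum_{n\le N}h_W(1:a_n)$. Assume that every nonzero polynomial over $\Qbar$ vanishes at only finitely many $(n,a_n)$, that $N\log N=o(H(N))$, and that $\log H(N)=o(N)$. Then \eqref{ineq} holds for every $m$, and the system is not cohomologically hyperbolic.
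\end{theorem}

\subsection{Invariant heights}
Divide all characteristic functions by $T(r,x)$ and take a limit along an ultrafilter. This gives a height on a field of meromorphic functions, as in the theory of globally valued fields of Ben Yaacov and Hrushovski (see \cite{BDHS}). For a slow solution the height is invariant under $\sigma$. On the other hand, Siu's inequality bounds the height at time $m$ by the heights at times $0$ and $2m$, multiplied by a ratio of intersection numbers. For a cohomologically hyperbolic system that ratio tends to zero.

Applying Siu's inequality to three iterates in this way is an idea of Xie \cite{Xie}, who developed it for autonomous maps. Matsuzawa \cite{Mat} applied Xie's inequalities to heights along orbits of such maps. Theorem \ref{main2} adapts the variational argument of Szpiro--Ullmo--Zhang \cite{SUZ} and Yuan \cite{Yuan}.

\subsection{Limits of the results}
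The conclusion of Theorem \ref{main1} cannot be strengthened to zero entropy. Example \ref{zeta} is a birational system of order three with $\lambda_1=\lambda_2=2$ and an admissible, nondegenerate solution of finite order. In that example two coordinates of the solution are small. One may instead require the coordinates to be algebraically independent over \emph{all} small functions. We do not decide whether one solution of this stronger kind forces zero entropy.

\subsection{Outline of the paper}
Section 2 proves a comparison inequality for heights, and Section 3 bounds the intersection numbers that occur in it. Section 4 combines the two for an invariant height. Sections 5 and 6 construct invariant heights from meromorphic and from algebraic solutions.

\section{Fields with a Height}

Let $k\subseteq K$ be fields of characteristic zero. We write $u\otimes v=(u_iv_j)_{i,j}$ for the Segre product of two tuples.

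\begin{defn}
A \emph{height on $K/k$} is a real valued function $h$ on nonzero finite tuples of elements of $K$ such that:
\begin{enumerate}
\item[(H1)] $h(cu)=h(u)$ for $c\in K^\times$;
\item[(H2)] $h(u\otimes v)=h(u)+h(v)$;
\item[(H3)] $h(v)\le h(u)$ if each coordinate of $v$ is a $k$-linear combination of the coordinates of $u$.
\end{enumerate}
\end{defn}

By (H1), $h$ is a function on each $\PP^n(K)$. It vanishes on tuples of length one by (H1) and (H2), and so it is nonnegative by (H3).

\begin{proposition}\label{siu}
Let $Y$ be a geometrically integral projective variety of dimension $d\geq1$ over $k$, with a $k$-embedding $k(Y)\subseteq K$. Let $u:Y\to\PP^a$ and $v:Y\to\PP^b$ be morphisms, viewed also as $K$-points. Put $P=u^*O(1)$ and $Q=v^*O(1)$. Then every height on $K/k$ satisfies
\[
(P^d)\,h(v)\le d\,(P^{d-1}\cdot Q)\,h(u).
\]
\end{proposition}

\begin{proof}
We may assume $(P^d)>0$. Then $(u,v)$ is generically finite onto its image, and by the projection formula we may assume $Y\subseteq\PP^a\times\PP^b$. It suffices to show that $t\,h(v)\le s\,h(u)$ whenever $s,t$ are positive integers with $s(P^d)>dt(P^{d-1}\cdot Q)$.

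Siu's inequality \cite[Theorem 2.2.15]{Laz} states that $F-G$ is big if $F,G$ are nef and $(F^d)>d(F^{d-1}\cdot G)$. So, after multiplying $s$ and $t$ by a common integer, $O_Y(s,-t)$ has a nonzero section $\tau$ over $k$. Fix coordinate vectors for $u$ and $v$. Since $(u,v)$ lies over the generic point of $Y$, the value $\tau(u,v)\in K$ is nonzero.

As $O(s,1)$ is ample, for large $n$ every section of $O_Y(ns,n)$ is the restriction of a form of bidegree $(ns,n)$ over $k$. Apply this to $\tau^nM$, where $M$ runs through the monomials of degree $n(t+1)$ on $\PP^b$. We find that the coordinates of $\tau(u,v)^n\,v^{\otimes n(t+1)}$ are $k$-linear combinations of those of $u^{\otimes ns}\otimes v^{\otimes n}$. By (H1)--(H3),
\[
n(t+1)\,h(v)\le ns\,h(u)+n\,h(v).\qedhere
\]
\end{proof}

\section{Degrees of a Difference Equation}\label{degrees}

In this section and the next, $k$ is algebraically closed in $K$, and $\sigma$ is an endomorphism of $K$ with $\sigma(k)=k$. We fix $x\in\PP^N(K)$ such that $k(x)$ has transcendence degree $d\ge1$ over $k$ and $\sigma x$ is algebraic over $k(x)$. Put $x_n=\sigma^nx$.

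Each $k(x_n)$ has transcendence degree $d$, and each $x_n$ is algebraic over $k(x)$. For $0\le a\le b$, let $Y_{a,b}$ be the Zariski closure over $k$ of $(x_a,\dots,x_b)$ in a product of copies of $\PP^N$. It is geometrically integral of dimension $d$, and its projection onto each $Y_{n,n}$ with $a\le n\le b$ is generically finite. Let $L_n$ be the pullback of $O(1)$ from the factor with index $n$, and define
\[
\deg_i(n)=(L_n^i\cdot L_0^{d-i})_{Y_{0,n}}.
\]
The same number is obtained on $Y_{a,a+n}$ from $L_{a+n}$ and $L_a$, because that variety is the base change of $Y_{0,n}$ by the automorphism $\sigma^a$ of $k$. If $N=d$ and $\sigma x=\Phi(x)$, then $Y_{0,n}$ is birational to the graph of $\Phi_n$, and we recover the degrees of the introduction.

\begin{proposition}\label{bezout}
For $m,n\ge1$ and $i,j\ge0$ with $i+j\le d$,
\[
(L_{m+n}^i\cdot L_m^j\cdot L_0^{d-i-j})_{Y_{0,m+n}}\le\deg_{i+j}(m)\,\deg_i(n).
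\]
\end{proposition}

\begin{proof}
We work over $\overline k$. Put $Y=Y_{0,m+n}$, $Y'=Y_{0,m}$ and $Y''=Y_{m,m+n}$, so that $Y$ is a closed subvariety of $Y'\times Y''$. A general linear projection $Y_{m,m}\to\PP^d$ is finite. It induces generically finite maps $p':Y'\to\PP^d$ and $p'':Y''\to\PP^d$, each pulling $O(1)$ back to $L_m$.

Let $\Delta\subseteq\PP^d\times\PP^d$ be the diagonal. The scheme $(p'\times p'')^{-1}(\Delta)$ contains $Y$ and is finite over a dense open subset of $\Delta$. As $Y$ dominates $\Delta$, it is an irreducible component of the expected dimension. The normal bundle of $\Delta$ is globally generated, so every distinguished variety contributes a nonnegative cycle to the intersection product \cite[Theorem 12.2]{Ful}. Hence $(p'\times p'')^*[\Delta]-[Y]$ is the class of a nonnegative cycle.

Intersect this class with the product of nef classes $L_0^{d-i-j}\times(L_{m+n}^i\cdot L_m^j)$ on $Y'\times Y''$. We have $(p'\times p'')^*[\Delta]=\sum_l L_m^l\times L_m^{d-l}$, and only $l=i+j$ contributes. The required intersection number is therefore at most
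\[
(L_m^{i+j}\cdot L_0^{d-i-j})_{Y'}\,(L_{m+n}^i\cdot L_m^{d-i})_{Y''}=\deg_{i+j}(m)\,\deg_i(n).\qedhere
\]
\end{proof}

The case $j=0$ shows that $\deg_i$ is submultiplicative. Thus $\lambda_i=\lim_n\deg_i(n)^{1/n}$ exists, and $\deg_i(n)\ge\lambda_i^n$. We put $\Lambda=\max_i\lambda_i$, so that $\Lambda\ge\lambda_0\ge1$.

\section{Invariant Heights}

We keep the notation of Section \ref{degrees}, and suppose that $h$ is a height on $K/k$ with
\[
h\circ\sigma=h,\qquad h(x)=1.
\]
On $Y_{0,2m}$ put $A_m=L_0+L_{2m}$ and $\alpha_m=(A_m^{d-1}\cdot L_m)$. The bundle $A_m$ is the pullback of $O(1)$ by $x_0\otimes x_{2m}$, a point of height $2$. Expanding and using Proposition \ref{bezout}, we get for $1\le j\le d$
\begin{equation}\label{mixed}
(A_m^{d-j}\cdot L_m^j)\le\sum_{i=0}^{d-j}\binom{d-j}{i}\deg_i(m)\deg_{i+j}(m).
\end{equation}

\subsection{The degree inequality}

\begin{theorem}\label{abstract1}
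Inequality \eqref{ineq} holds for every $m\ge1$, and $\lambda_i=\lambda_{i+1}=\Lambda$ for some $i$.
\end{theorem}

\begin{proof}
Proposition \ref{siu} with $u=x_0\otimes x_{2m}$ and $v=x_m$ gives
\begin{equation}\label{volume}
(A_m^d)\le2d\,\alpha_m.
\end{equation}
The left side equals $\sum_i\binom di\deg_i(2m)$, so \eqref{ineq} follows from \eqref{mixed} with $j=1$. Taking $m$-th roots and letting $m\to\infty$ yields $\Lambda^2\le\max_i\lambda_i\lambda_{i+1}$. No $\lambda_i$ exceeds $\Lambda$, and the second assertion follows.
\end{proof}

\subsection{Uniqueness of the height}
Let $u\in\PP^M(k(x))$ and $u_m=\sigma^mu$. Choose a smooth projective model over $Y_{0,2m}$ on which $u_m$ is a morphism, and put $B_m=u_m^*O(1)$. The number
\[
c_m(u)=(A_m^{d-1}\cdot B_m)/\alpha_m
\]
depends neither on this model nor on $h$.

\begin{theorem}\label{abstract2}
If $\lambda_i=\Lambda$ for exactly two indices $i$, then $h(u)=\lim_{m\to\infty}c_m(u)$.
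\end{theorem}

\begin{proof}
By \eqref{volume}, $\alpha_m\ge\Lambda^{2m}/(2d)$. The two maximal indices are consecutive by Theorem \ref{abstract1}, so $\lambda_i\lambda_{i+j}<\Lambda^2$ whenever $j\ge2$. By \eqref{mixed}, we get $(A_m^{d-j}\cdot L_m^j)=o(\alpha_m)$ for $2\le j\le d$.

Write $u$ as a tuple of forms over $k$ of some degree $e\ge1$, evaluated at $x$. Then $u_m$ is given by forms of the same degree in $x_m$, so $eL_m-B_m$ is effective. In an intersection product of nef classes, replacing a factor $B_m$ by $eL_m$ can therefore only increase the value. Hence $0\le c_m(u)\le e$, and
\begin{equation}\label{negligible}
(A_m^{d-j-l}\cdot L_m^j\cdot B_m^l)=o(\alpha_m)\qquad\text{for }2\le j+l\le d.
\end{equation}

Fix an integer $s\ge1$. We first apply Proposition \ref{siu} to $x_0\otimes x_{2m}\otimes x_m^{\otimes s}$ and $u_m$, so that $P=A_m+sL_m$ and $Q=B_m$. Nefness gives $(P^d)\ge ds\,\alpha_m$, and \eqref{negligible} gives $(P^{d-1}\cdot Q)=(c_m(u)+o(1))\,\alpha_m$. Thus
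\[
s\,h(u)\le(c_m(u)+o(1))\,(2+s).
\]
Next we apply it to $x_0\otimes x_{2m}\otimes u_m^{\otimes s}$ and $x_m$, so that $P=A_m+sB_m$ and $Q=L_m$. Now $(P^d)\ge ds\,c_m(u)\,\alpha_m$ and $(P^{d-1}\cdot Q)=(1+o(1))\,\alpha_m$. Thus
\[
s\,c_m(u)\le(1+o(1))\,(2+s\,h(u)).
\]
Letting $m\to\infty$ and then $s\to\infty$ gives $\limsup c_m(u)\le h(u)\le\liminf c_m(u)$.
\end{proof}

\section{Meromorphic Solutions}

\subsection{Characteristic functions}
A nonzero tuple $u$ of meromorphic functions is a meromorphic multiple of a tuple $\tilde u$ of entire functions without common zeros. We use the Ahlfors--Shimizu normalization
\[
T(r,u)=\frac1{2\pi}\int_0^{2\pi}\log\|\tilde u(re^{i\theta})\|\,d\theta-\log\|\tilde u(0)\|=\int_0^rS(t,u)\,\frac{dt}{t}.
\]
Here the norm is Euclidean, and $S(t,u)$ is the normalized Fubini--Study area of the curve over the disc of radius $t$. A function $a$ is identified with $(1:a)$, and a solution $x$ with $(1:x)$.

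The function $T(r,\cdot)$ satisfies (H1) and (H2) exactly. By Jensen's formula, a linear projection with constant coefficients increases it by at most $O(1)$ for $r\ge1$. If $v_i=\sum_ja_{ij}u_j$ and $v\ne0$, then $v$ is such a projection of $u\otimes\bigotimes_{i,j}(1,a_{ij})$. Therefore
\begin{equation}\label{linear}
T(r,v)\le T(r,u)+\sum_{i,j}T(r,a_{ij})+O(1).
\end{equation}

The next lemma is known in sharper forms (see \cite{AHH,ZK}). We include its short proof.

\begin{lemma}\label{shift}
If $u$ defines a nonconstant slow curve, then $\sigma^{\pm1}u$ is slow and $T(r,\sigma u)/T(r,u)\to1$ in density.
\end{lemma}

\begin{proof}
Inclusion of discs gives $S(t,\sigma^{\pm1}u)\le S(t+1,u)$. Hence, for every $\eps>0$,
\[
T(r,\sigma^{\pm1}u)\le(1+\eps)\,T(r+1,u)+O_\eps(1).
\]
This proves the first claim. Applied to $\sigma u$, it also gives $T(r-1,u)\le(1+\eps)T(r,\sigma u)+O_\eps(1)$. As $T(r,u)\to\infty$, it remains to show that $T(r+1,u)/T(r-1,u)\to1$ in density. The logarithm of this ratio is nonnegative, and
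\[
\int_2^R\log\frac{T(r+1,u)}{T(r-1,u)}\,dr\le2\log T(R+1,u)+O(1)=o(R).
\]
Markov's inequality finishes the proof.
\end{proof}

\subsection{Passing to the limit}
Fix a nonconstant slow curve $x$. Let $\mathcal K$ be the set of $a\in\M$ for which $T(r,a)/T(r,x)$ is bounded on a set of density one, and let $\mathcal S\subseteq\mathcal K$ be the set of small functions. Both are fields. Call an ultrafilter on $[1,\infty)$ \emph{dense} if it contains every set of density one.

\begin{proposition}\label{limit}
The fields $\mathcal K$ and $\mathcal S$ are stable under $\sigma^{\pm1}$, and $\mathcal S$ is algebraically closed in $\M$. For every dense ultrafilter $\omega$, the formula
\[
h_\omega(u)=\lim_\omega\frac{T(r,u)}{T(r,x)}
\]
defines a $\sigma$-invariant height on $\mathcal K/\mathcal S$ with $h_\omega(x)=1$.
\end{proposition}

\begin{proof}
Let $u$ be a nonzero tuple from $\mathcal K$. By \eqref{linear}, $T(r,u)\le C\,T(r,x)$ on a set of density one, so the limit is finite. Such a set meets $[r,2r]$ for all large $r$. By monotonicity $T(r,u)\le C\,T(2r,x)$, so $u$ is constant or slow. Lemma \ref{shift} now gives the stability of both fields and the invariance of $h_\omega$. Properties (H1) and (H2) pass to the limit, and (H3) follows from \eqref{linear}.

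Finally, let $a\in\M$ satisfy a monic equation of degree $n$ with coefficients $b_i\in\mathcal S$. Comparing $(1,a)^{\otimes n}$ with $(1,a)^{\otimes(n-1)}$ in \eqref{linear} gives $T(r,a)=O(1+\sum_iT(r,b_i))$. Hence $a\in\mathcal S$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Let $x$ be a slow, admissible, nondegenerate solution, and put $K=k(x)\subseteq\mathcal K$. This is a purely transcendental extension of $k\subseteq\mathcal S$, and $\sigma(K)\subseteq K$. Each $h_\omega$ restricts to an invariant height on $K/k$. So Theorem \ref{main1} follows from Theorem \ref{abstract1}.

Under the hypothesis of Theorem \ref{main2}, put $u=(1:\varphi(x))$. The numbers $c_m(u)$ are computed on graphs of rational maps over $k$, so they depend only on $\Phi$ and $\varphi$. By Theorem \ref{abstract2} they converge to a number $c(\varphi)$, and $h_\omega(u)=c(\varphi)$ for every dense $\omega$. A set that is not of density zero meets every set of density one, and hence belongs to some dense ultrafilter. So $T(r,u)/T(r,x)\to c(\varphi)$ in density.
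\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
We have $\lambda_0=\lambda_3=1$ and $\lambda_1,\lambda_2\ge1$. If $\Lambda=1$ there is nothing to prove. If $\Lambda>1$, then Theorem \ref{main1} gives $\lambda_1=\lambda_2=\Lambda$, and Theorem \ref{main2} shows that both ratios converge in density to $c(\varphi)$.
\end{proof}

Sections 3 and 4 did not require $\sigma x$ to be a rational function of $x$. We can therefore also treat arbitrary algebraic equations.

\begin{theorem}\label{algebraic}
Let $w$ be a nonconstant slow meromorphic function that satisfies a nontrivial algebraic difference equation over its field $\mathcal S$ of small functions. Let $d$ be the least order of such an equation. Then $d\ge1$, and the degrees attached in Section \ref{degrees} to $k=\mathcal S$ and $x=(1:w:\sigma w:\dots:\sigma^{d-1}w)$ satisfy the conclusions of Theorem \ref{abstract1}.
\end{theorem}

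\begin{proof}
Apply Proposition \ref{limit} to the curve $(1:w)$. Since $w\notin\mathcal S$, it is transcendental over $\mathcal S$, and so $d\ge1$. By minimality, $\mathcal S(x)$ has transcendence degree $d$ and $\sigma x$ is algebraic over it. Moreover $h_\omega(x)\ge h_\omega(1:w)=1$. Theorem \ref{abstract1} applies to $K=\mathcal K$ with the height $h_\omega/h_\omega(x)$.
\end{proof}

\subsection{Two examples in order three}

\begin{example}
Let $a,b\ge1$. Consider $P(w,\sigma w,\sigma^2w,\sigma^3w)=0$, where $P$ is the general polynomial of multidegree $(1,a,b,1)$, in the sense that its coefficients and all their shifts are algebraically independent over $\mathbb Q$. This is a birational system for $(w,\sigma w,\sigma^2w)$.

Restrict to a generic line of initial values, and let $e_n$ be the degree of the $n$-th term as a rational function on that line. Each new term is the quotient of two generic members of a base point free linear system on the line, so no cancellation occurs. Thus $e_{n+3}=be_{n+2}+ae_{n+1}+e_n$, and $\lambda_1$ is the positive root of $t^3=bt^2+at+1$. Since $\deg_2$ is the first degree of the inverse map, $\lambda_2$ is the positive root of $t^3=at^2+bt+1$. Both roots exceed $1$, so they agree only if $a=b$.

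For $a\ne b$ there is therefore no slow, admissible, nondegenerate solution. This includes $(a,b)=(1,2)$, where no partial degree of $P$ exceeds the sum of the others, so that a comparison of the degrees of $P$ alone gives no obstruction.
\end{example}

\begin{example}\label{zeta}
Let $\zeta$ be the Riemann zeta function, which has order one. By a theorem of Ostrowski \cite{Ost}, its integer shifts are algebraically independent over $\CC$. Let $\wp$ be a Weierstrass function with $1$ among its periods. Put $a=\sigma^2\zeta+\zeta-(\sigma\zeta)^2$ and $k=\CC(\sigma^na:n\in\mathbb Z)$. Then $x=(\zeta,\sigma\zeta,\wp)$ has order two and solves the system
\[
\Phi(x_1,x_2,x_3)=(x_2,\;x_2^2-x_1+a,\;x_3).
\]
The maps $\Phi_n$ and $\Phi_n^{-1}$ have degree $2^n$, so $\lambda_1=\lambda_2=2$.

The solution is admissible, because $\zeta$ is small with respect to $\wp$. For each $n\ge1$, the $2n+2$ independent functions $\sigma^j\zeta$ with $-n\le j\le n+1$ generate the same field as $\zeta$, $\sigma\zeta$ and the $2n$ functions $\sigma^ja$ with $-n\le j\le n-1$. Hence $\zeta$ and $\sigma\zeta$ are algebraically independent over $k$. Finally, $\wp$ is transcendental over the field of small functions by Proposition \ref{limit}. So $x$ is nondegenerate.
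\end{example}

\section{The Diophantine Test}

\begin{proof}[Proof of Theorem \ref{main3}]
Put $k=\Qbar(t)$ and $K=k(X_1,\dots,X_d)$. Since $\Phi$ is dominant, $t\mapsto t+1$ and $X\mapsto\Phi(t,X)$ define an endomorphism $\sigma$ of $K$. For a nonzero tuple $u$ from $K$, the tuple $u(n,a_n)$ is defined and nonzero for all large $n$. Its Weil height is $O(h_W(1:a_n)+\log n)$.

Choose an ultrafilter $\omega$ on the positive integers containing every set of density one. Omitting finitely many terms from the sum, set
\[
h(u)=\lim_\omega\frac1{H(N)}\sum_{n\le N}h_W(u(n,a_n)).
\]
Then $h(1:X)=1$, and (H1) and (H2) hold termwise. Property (H3) holds termwise up to $O(\log n)$, and the sum of these errors is $O(N\log N)=o(H(N))$.

For large $n$ we have $(\sigma u)(n,a_n)=u(n+1,a_{n+1})$. The sums for $\sigma u$ and $u$ therefore differ by $O(H(N+1)-H(N)+\log N)$. The nonnegative numbers $\log(H(N+1)/H(N))$ have partial sums $o(N)$, so they tend to zero in density. Hence $h\circ\sigma=h$, and Theorem \ref{abstract1} applies to $x=(1:X)$.
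\end{proof}

\end{document}
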